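\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{eje}[teor]{Example}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\cost}{cost}
\begin{document}
\title[An exact criterion for robust persistence]
{When do Lyapunov exponents guarantee uniform persistence? An exact criterion for almost periodic communities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a necessary and sufficient condition for an almost periodic community to persist under all perturbations which are small in the mean. Any number of species, patches and delays is allowed, with no monotonicity and no assumption on the boundary dynamics. The condition is the positivity of one number built from the invasion rates. When it holds, persistence is uniform over the hull; when it fails, a perturbation of zero mean size drives the community to the boundary. We deduce the invasion graph criterion for almost periodic, delayed and stochastic models, and we show that the classical sufficient condition for robust permanence is not necessary, even for four Lotka--Volterra species.
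\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}
A population model is uniformly persistent when all its positive solutions end up above a common positive bound. The standard way to prove this property is to compute Lyapunov exponents on the boundary of the phase space. For monotone skew-product semiflows this was done by Novo et al.~\cite{noos} and Obaya and Sanz~\cite{os16}. In~\cite{os18}, which is our starting point, Obaya and Sanz ask whether the persistence of one almost periodic system passes to the systems in its hull, and whether it can be read from a set of exponents. They answer both questions affirmatively for Nicholson systems and for a class of cooperative and sublinear systems, and they show that the first answer is negative in general.

Their arguments rely on a comparison with a monotone system and on linearization at the null solution. Neither is adequate when several species interact. The boundary then carries the dynamics of all the subcommunities, which may be chaotic or contain heteroclinic networks. Each ergodic measure $\mu$ on the boundary provides an exponent $\lambda_i(\mu)$ for each species, its {\em invasion rate}, and the problem is to know which collections of rates guarantee persistence.

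The known answers leave a gap. The average Lyapunov functions of Hofbauer~\cite{ho81} give persistence if there are weights $c_i>0$ with $\sum_i c_i\lambda_i(\mu)>0$ for every such $\mu$. Schreiber~\cite{sc00} proved that robust permanence of an autonomous system requires $\max_i\lambda_i(\mu)>0$ for the ergodic measures, and that it follows if this inequality holds for all the invariant measures on each piece of a Morse decomposition of the boundary. Garay and Hofbauer~\cite{gaho} related the two approaches, and there are versions for structured~\cite{hs10} and non-autonomous~\cite{msz} models. Hofbauer and Schreiber~\cite{hs22} closed the gap for ODEs whose {\em invasion graph\/} has no cycles; see~\cite{bklm} for recent conditions ensuring this. For stochastic models, where Morse decompositions are not available, the general criteria that we know of use Hofbauer's weights~\cite{sba,heng,be,fost}, and there is a classification for three species~\cite{hns}.

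In this paper we attach to the invasion rates a number $\kappa\ge0$, and we prove that $\kappa>0$ is {\em necessary and sufficient\/} for persistence under perturbations of the per capita rates which are small in the mean (Theorem~\ref{teor main}). These perturbations include the uniformly small ones of the classical theory, and also rare shocks of moderate size, such as an occasional bad season. (The two kinds were studied separately by Schreiber~\cite{sc06}.) If $\kappa>0$, persistence is uniform over the hull. If $\kappa=0$, some solution is driven to the boundary by a perturbation which leaves no trace in any time average of the coefficients. Moreover, $\kappa>0$ exactly when there is a Lipschitz and homogeneous Lyapunov function of the logarithms of the densities. Hofbauer's weights correspond to linear functions, so that removing linearity makes his method complete. Robustness under uniformly small perturbations alone is a weaker property, which we do not characterize (see Remark~\ref{nota sup}).

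The use of piecewise linear motions of the logarithms goes back to the study of heteroclinic cycles and of time averages in game dynamics~\cite{ho94,br,gaunho,hsv}. The passage from such motions to homogeneous Lyapunov functions is modelled on the theory of random walks and reflected diffusions in an orthant: see Fayolle et al.~\cite{fmm}, Dupuis and Williams~\cite{duwi} and Sch\"onlein and Wirth~\cite{scwi}. What we add is an averaging argument valid for arbitrary boundary dynamics, together with its converse.

The paper is organized as follows. Section~\ref{sec-preli} presents the models and their invasion rates. Section~\ref{sec-persistence} contains the criterion and its proof. In Section~\ref{sec-apl} we decide when $\kappa>0$ for acyclic invasion graphs, and we show that $\kappa>0$ also implies persistence under white noise. This carries the criterion of~\cite{hs22} to delayed and to stochastic models. We also give a form of the criterion for Lotka--Volterra systems, and a robustly permanent example which violates the condition of~\cite{sc00,gaho} for every Morse decomposition.

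\section{Some preliminaries}\label{sec-preli}
We write $|\cdot|$ for the maximum norm of a vector and $\|\cdot\|$ for the sup-norm of a function and the associated operator norm. The letter $C$ denotes constants which may change from line to line.

The community has $n$ species, and species $i$ occupies a nonempty set $I_i$ of patches, where $I_1,\ldots,I_n$ is a partition of $\{1,\ldots,m\}$. The part of $y\in\R^m$ corresponding to $I_i$ is $y^i$. Given $\tau>0$ and delays $\tau_a\in[0,\tau]$, put $\y(t)=(y(t),y(t-\tau_1),\ldots,y(t-\tau_m))$. We consider the system
\begin{equation}\label{sistema}
y_a'(t)=\sum_{b\in I_i}A_{ab}(t,\y(t))\,y_b(t)+B_a(t,\y(t))\,y_a(t-\tau_a)+p_a(t)\,y_a(t)\,,\quad t\ge0\,,
\end{equation}
for $a\in I_i$ and $i=1,\ldots,n$. The model itself corresponds to $p=0$, and the bounded measurable map $p$ is the {\em perturbation}. A solution is {\em positive\/} if all its components are positive on $[-\tau,\infty)$. We assume:
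\begin{itemize}
\item[(a1)] $A_{ab}$ and $B_a$ are uniformly almost periodic, and Lipschitz in $\y$ on bounded sets, uniformly in $t$;
\item[(a2)] $B_a\ge0$, and $A_{ab}(t,\y)\ge\alpha_{ab}(t)\ge0$ for $a\ne b$, where the $\alpha_{ab}$ are almost periodic and the relation $\alpha_{ab}\not\equiv0$ defines a strongly connected directed graph on each $I_i$.
\end{itemize}
Let $\W$ be the hull of the coefficients, with the translation flow $\w{\cdot}t$, and let $\w_0$ be the element giving~\eqref{sistema}. Each $\w\in\W$ gives a system of the same form, with coefficients $A^\w_{ab}$ and $B^\w_a$. The last assumption is dissipativity:
\begin{itemize}
\item[(a3)] there is an $R\ge1$ such that, for $p=0$ and every $\w\in\W$, all nonnegative solutions exist for $t\ge0$ and satisfy $\limsup_{t\to\infty}|y(t)|<R$.
\end{itemize}

If each species has one patch and there are no delays, we get the dissipative Kolmogorov systems $x_i'=x_if_i(t,x)$. Another instance is given by competing Nicholson populations, for which the $A_{ab}(t)$ describe mortality and an irreducible migration as in~\cite{os18}, and
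\[
B_a(t,\y(t))=\beta_a(t)\exp\Big(-\sum_{b=1}^m c_{ab}(t)\,y_b(t-\tau_a)\Big)\,,\quad c_{ab}\ge0\,,\;\inf c_{aa}>0\,.
\]

Along a given function $y$, species $i$ obeys the cooperative linear system
\begin{equation}\label{lineal}
z_a'(t)=\sum_{b\in I_i}A^\w_{ab}(t,\y(t))\,z_b(t)+B^\w_a(t,\y(t))\,z_a(t-\tau_a)+p_a(t)\,z_a(t)\,,\quad a\in I_i\,.
\end{equation}
The following Harnack inequality permits us to measure each species by one number.

\begin{lema}\label{lema harnack}
For each $M$ there are $t_*\ge\tau$ and $C\ge1$ such that, if $\w\in\W$, $0\le y_a\le M$ for all $a$ and $|p|\le M$, then every nonnegative solution of~\eqref{lineal} satisfies
\[
z_a(t)\le C\,z_b(s)\quad\text{and}\quad |z_a'(t)|\le C\,z_a(t)
\]
for $a,b\in I_i$ and $s,t\ge t_*-\tau$ with $|t-s|\le\tau$ (the second one almost everywhere).
\end{lema}
\begin{proof}
Since $z_a'\ge-Cz_a$, we have $z_a(t+s)\ge e^{-Cs}z_a(t)$ for $s,t\ge0$. Hence $z_a(t-\tau_a)\le Cz_a(t)$ for $t\ge\tau$, and the sum $Z=\sum_az_a$ satisfies $|Z'|\le CZ$ for $t\ge\tau$. By almost periodicity there are $l,c>0$ such that each nonzero $\alpha_{ab}$ has integral at least $c$ on every interval of length $l$, and this passes to the hull. Variation of constants gives $z_b(t)\le Cz_a(t+l)$ if $\alpha_{ab}\not\equiv0$ or $a=b$. By (a2), $Z(t)\le Cz_a(t+ml)$ for every $a$. Thus $z_a\le Z\le Cz_a$ from time $\tau+ml$ on, and both inequalities follow.
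\end{proof}

Let $X_+=C([-\tau,0],\R^m_+)$. For $p=0$ the solutions define the skew-product semiflow $(t,\w,\varphi)\mapsto(\w{\cdot}t,y_t(\w,\varphi))$ on $\W\times X_+$. Its {\em boundary\/} $\partial$ is the set of points $\xi=(\w,\varphi)$ with $\varphi^i=0$ for some $i$. Let $\Phi_i(t,\xi)$ be the solution operator of~\eqref{lineal}, with $p=0$, along the solution starting at $\xi$. It is a positive operator, so that $\|\Phi_i(t,\xi)\|=\|\Phi_i(t,\xi)\bar1\|$, where $\bar1$ has all components identically equal to $1$. This number is positive and continuous in $\xi$.

By (a3) and Poincar\'e's recurrence theorem, all the invariant probability measures are carried by one compact set, on which $\|\varphi\|\le R$. Let $\mu$ be an ergodic one. Each set $\{\varphi^i=0\}$ is positively invariant and so has measure $0$ or $1$. The species for which it has measure $0$ are the {\em residents}, and they form the set $S(\mu)$. By the subadditive ergodic theorem there are constants $\lambda_i(\mu)$, the {\em invasion rates}, such that
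\begin{equation}\label{tasas}
\lambda_i(\mu)=\lim_{t\to\infty}\frac{\log\|\Phi_i(t,\xi)\|}{t}\,,\quad i=1,\ldots,n\,,
\end{equation}
for $\mu$-almost every $\xi$. They are bounded uniformly in $\mu$. For Kolmogorov systems, $\lambda_i(\mu)=\int f_i\,d\mu$.

We call $\xi=(\w,\varphi)$ {\em typical\/} for $\mu$ if its solution is bounded by $R$, \eqref{tasas} holds, $\varphi^i\gg0$ for $i\in S(\mu)$, and $\varphi^i=0$ otherwise. By Lemma~\ref{lema harnack} and invariance, $\mu$-almost every point is typical. For a resident, $\|y^i_t\|$ is then comparable to $\|\Phi_i(t,\xi)\|$, and recurrence gives
\[
\lambda_i(\mu)=0\quad\text{for }i\in S(\mu)\,.
\]
Finally, by ergodic decomposition, almost every point with respect to any invariant measure is typical for some ergodic measure.

\section{Persistence properties of almost periodic communities}\label{sec-persistence}
We measure perturbations with the Weyl seminorm
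\[
\|p\|_W=\lim_{T\to\infty}\,\sup_{t\ge0}\frac1T\int_t^{t+T}|p(s)|\,ds\,,
\]
which for an almost periodic $p$ is the mean value of $|p|$.

\begin{defi}\label{defi robust}
System~\eqref{sistema} is {\em robustly persistent\/} if for each $M$ there is an $\ep>0$ such that, whenever $|p|\le M$ and $\|p\|_W<\ep$, every positive solution bounded by $M$ satisfies $\liminf_{t\to\infty}y_a(t)>0$ for all $a$.
\end{defi}

This definition concerns the individual system, and it asks for no common lower bound. The questions of~\cite{os18} now take the following form.
\begin{itemize}
\item[(Q1)] Is a robustly persistent system uniformly persistent, together with all the systems in its hull?
\item[(Q2)] Which condition on the invasion rates is equivalent to robust persistence?
\end{itemize}

Think of $u_i=-\log\|y^i_t\|$ as the rarity of species $i$. While a solution follows an ergodic measure $\mu$, the vector $u$ moves with average velocity $-\lambda(\mu)$, and on a large scale the rarities of the residents are zero. The next definition keeps just this information.

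\begin{defi}\label{defi cadena}
A set of {\em invasion data\/} is a nonempty set $\D$ of pairs $(S,\lambda)$, with $S\subsetneq\{1,\ldots,n\}$, $\lambda\in\R^n$ and $\lambda_i=0$ for $i\in S$, such that $\Lambda=\sup|\lambda|<\infty$. The data of~\eqref{sistema} are the pairs $(S(\mu),\lambda(\mu))$ for the ergodic measures $\mu$ carried by $\partial$.

Write $u_S=(u_i)_{i\in S}$ and $F_S=\{u\in\R^n_+\mid u_S=0\}$. A {\em chain\/} is a map $u\colon[t_0,t_k]\to\R^n_+$, with a partition $t_0<\cdots<t_k$, such that on each {\em leg\/} $[t_{j-1},t_j)$ it is affine, with $u(t)\in F_S$ and $u'(t)=-\lambda$ for some $(S,\lambda)\in\D$. Its {\em cost\/} is the sum of its jumps, $\cost(u)=\sum_{j=1}^k|u(t_j)-u(t_j^-)|$. The {\em persistence exponent\/} of $\D$ is
\[
\kappa=\inf\Big\{\frac{|u(0)|+\cost(u)}{T}\;\Big|\;T>0\,,\ u\text{ a chain on }[0,T]\Big\}\,.
\]
A {\em limit path\/} is a map on an interval which, on each compact subinterval, is a uniform limit of chains whose costs tend to $0$.
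\end{defi}

For $n=1$ the data of~\eqref{sistema} reduce to the upper Lyapunov exponent $\lambda$ of the null solution, and $\kappa=\max(\lambda,0)$. Thus $\kappa>0$ is the condition found in~\cite{os18} for irreducible Nicholson systems.

Two facts will be used repeatedly. The dilation $u(t)\mapsto r\,u(t/r)$ preserves chains and limit paths, and it multiplies durations and costs by $r$. Besides, a chain satisfies $|u(t)-u(s)|\le\Lambda|t-s|+\cost(u)$. Hence, by the Arzel\`a--Ascoli argument, a sequence of chains which is bounded at one point, whose domains exhaust an interval and whose costs tend to $0$, has a subsequence converging locally uniformly to a limit path.

\begin{prop}\label{prop dual}
For any invasion data the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\kappa>0$.
\item[(ii)] There is a Lipschitz function $V\colon\R^n_+\to\R_+$, positively homogeneous of degree one, such that $V(v-t\lambda)\le V(v)-t$ whenever $(S,\lambda)\in\D$, $t>0$ and $v,\,v-t\lambda\in F_S$.
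\item[(iii)] There is no limit path on $[0,\infty)$ with $\inf|u|>0$.
\end{itemize}
\end{prop}
\begin{proof}
(i)$\Rightarrow$(ii) Let $V(v)$ be the supremum of $0$ and of the numbers
\[
T-\kappa^{-1}\big(|v-u(0)|+\cost(u)\big)\,,
\]
where $u$ runs over the chains on intervals $[0,T]$. The definition of $\kappa$ gives $V(v)\le|v|/\kappa$. The function is Lipschitz with constant $1/\kappa$, and it is homogeneous by dilation. The leg from $v$ to $v-t\lambda$, taken alone or placed in front of any chain, shows that $V(v)\ge t+V(v-t\lambda)$.

(ii)$\Rightarrow$(iii) A chain satisfies $V(u(t))\le V(u(0))-t+C\cost(u)$. Hence a limit path satisfies $0\le V(u(t))\le V(u(0))-t$, and cannot be defined on $[0,\infty)$.

(iii)$\Rightarrow$(i) By compactness and dilation there is a $k$ with the following property: a chain on $[0,kr]$ with $|u(0)|=r>0$ and $|u|>r/2$ has cost greater than $r/k$. Also, no pair in $\D$ has $\lambda=0$, since it would give a nonzero constant limit path.

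Let $u$ be a chain on $[0,T]$, and suppose first that $\inf|u|>0$. Put $s_0=0$ and $r_j=|u(s_j)|$. Let $s_{j+1}$ be the least of $T$, $s_j+kr_j$ and the first time after $s_j$ at which $|u|\le r_j/2$. Call $c_j$ the cost on $[s_j,s_{j+1}]$. If $s_{j+1}<T$ and $r_{j+1}>r_j/2$, then $r_j<kc_j$, and so $r_{j+1}\le(1+k\Lambda)\,r_j+c_j\le Cc_j$. Thus
\[
r_{j+1}\le r_j/2+Cc_j\quad\text{whenever }s_{j+1}<T\,.
\]
Summing, $\sum_{s_j<T}r_j\le2\,r_0+2\,C\cost(u)$. In particular the process ends, and
\begin{equation}\label{duracion}
T\le k\sum_{s_j<T}r_j\le C\big(|u(0)|+\cost(u)\big)\,.
\end{equation}

For a general chain there are finitely many times $t$ with $u(t)=0$ or $u(t^-)=0$. Remove their $\eta$-neighborhoods, for a small $\eta$, and apply~\eqref{duracion} to each remaining interval. An interval beginning at $t+\eta$ has $|u(t+\eta)|\le|u(t)|+\Lambda\eta$, and $|u(t)|$ is at most the jump at $t$. Adding up and letting $\eta\to0$, we get~\eqref{duracion} with $2\,C$ instead of $C$. So $\kappa>0$.
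\end{proof}

The function in (ii) satisfies an inequality which allows for errors:
\begin{equation}\label{V error}
V(v')-V(v)\le-t+C_V\big(|v_S|+|v'-v+t\lambda|\big)
\end{equation}
for all $v,v'\in\R^n_+$, $t>0$ and $(S,\lambda)\in\D$, with a constant $C_V$. To see this, put $\tilde v_S=0$ and $\tilde v_i=v_i+|v'-v+t\lambda|$ for $i\notin S$. Then $\tilde v$ and $\tilde v-t\lambda$ lie in $F_S$, and it suffices to apply (ii) and the Lipschitz property. If $S=\{1,\ldots,n\}$ and $\lambda=0$, \eqref{V error} holds without the term $-t$.

We can now answer (Q1) and (Q2).

\begin{teor}\label{teor main}
Assume {\rm(a1)--(a3)} and let $\kappa$ be the persistence exponent of system~\eqref{sistema}. The following conditions are equivalent:
\begin{itemize}
\item[(i)] The system is robustly persistent.
\item[(ii)] $\kappa>0$.
\item[(iii)] For each $M$ there is an $\ep>0$, and then for each $K\ge0$ there is an $\eta>0$, with the following property. If $|p|\le M$ and $\int_s^t|p|\le K+\ep\,(t-s)$ for $0\le s\le t$, then for every $\w\in\W$ every positive solution bounded by $M$ satisfies $\liminf_{t\to\infty}y_a(t)\ge\eta$ for all $a$.
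\end{itemize}
Moreover, if $\kappa=0$ there are a bounded perturbation and a bounded positive solution of~\eqref{sistema} such that
\begin{equation}\label{extincion}
\lim_{T\to\infty}\frac1T\int_0^T|p(t)|\,dt=0\qquad\text{and}\qquad\lim_{t\to\infty}\,\min_a y_a(t)=0\,.
\end{equation}
\end{teor}
\begin{proof}
A bounded $p$ with $\|p\|_W<\ep$ satisfies the integral bound in (iii) for some $K$, so that (iii) implies (i). Steps 1 and 2 prove that (ii) implies (iii). Steps 3 and 4 deal with the case $\kappa=0$.

\smallskip\noindent
{\bf Step 1: averaging.} Let $\kappa>0$, take $V$ from Proposition~\ref{prop dual} and fix $M$. In this step and the next one, solutions are positive and bounded by $M$, $|p|\le M$, $\w$ is arbitrary, and times are at least $t_*$. By Lemma~\ref{lema harnack}, the points $\xi(t)=(\w{\cdot}t,y_t)$ lie in a fixed compact set $\mathcal K\subset\W\times\{\varphi\in X_+\mid\|\varphi\|\le M\}$. Define the continuous maps
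\[
U_i\colon\mathcal K\to[0,\infty]\,,\qquad U_i(\w,\varphi)=\log\big(M/\|\varphi^i\|\big)\,,
\]
and write $U(t)=U(\xi(t))$. This function of $t$ is Lipschitz, with a uniform constant. We claim that there is a $\delta>0$ such that
\begin{equation}\label{descenso}
V(U(t))\le V(U(s))-(t-s)/2
\end{equation}
whenever $t-s\ge1/\delta$, $\int_s^t|p|\le\delta\,(t-s)$ and $|U|\ge1/\delta$ on $[s,t]$.

Fix $L\ge1$. By Gronwall's inequality, on $[t,t+L]$ the solution differs from the unperturbed one starting at $\xi(t)$ by at most $C_L\int_t^{t+L}|p|$. The same bound then holds for the difference of the two solution operators of~\eqref{lineal}, whose norms are bounded below by a positive constant depending on $L$. Since $C^{-1}\|y^i_t\|\,\bar1\le y^i_t\le\|y^i_t\|\,\bar1$, positivity gives
\begin{equation}\label{incremento}
\Big|U_i(t+L)-U_i(t)+\log\|\Phi_i(L,\xi(t))\|\Big|\le C+C_L\int_t^{t+L}|p|\,,
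\end{equation}
where $C$ does not depend on $L$. For $\xi\in\mathcal K$ let
\[
G_L(\xi)=\inf_\mu\Big\{-\mu(\partial)+\frac{C_V}{L}\Big(|U_{S(\mu)}(\xi)|+\max_i\big|\log\|\Phi_i(L,\xi)\|-L\lambda_i(\mu)\big|\Big)\Big\}\,,
\]
where $\mu$ runs over all the ergodic measures. As an infimum of continuous functions, $G_L$ is upper semicontinuous. It is at least $-1$, and it is bounded above by the term of the measure with $S(\mu)=\emptyset$. From~\eqref{V error} and~\eqref{incremento},
\begin{equation}\label{GL}
\frac{V(U(t+L))-V(U(t))}{L}\le G_L(\xi(t))+\frac CL+C_L\int_t^{t+L}|p|\,.
\end{equation}

Suppose that the claim fails for each $\delta=1/k$, on an interval $[s_k,t_k]$. Along a subsequence, the normalized occupation measures of $\xi(t)$ on these intervals converge to a probability measure $\nu$ on $\mathcal K$. It is carried by $\partial$, because $|U|\ge k$. It is invariant for the unperturbed semiflow, by the Gronwall estimate above and the Krylov--Bogoliubov argument. The integral over $[s_k,t_k]$ of the left-hand side of~\eqref{GL} is $V(U(t_k))-V(U(s_k))+O(L)$. Dividing by $t_k-s_k$ and using upper semicontinuity, we obtain
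\[
-\frac12\le\int G_L\,d\nu+\frac CL\,.
\]
However, $\nu$-almost every $\xi$ is typical for an ergodic measure $\mu$ carried by $\partial$. For this measure $U_{S(\mu)}(\xi)$ is finite, and so $\limsup_{L\to\infty}G_L(\xi)\le-1$ by~\eqref{tasas}. On typical points $G_L$ is bounded uniformly in $L$. Fatou's lemma gives $-1/2\le-1$, and the claim is proved.

\smallskip\noindent
{\bf Step 2: uniform persistence.} Take $\ep=\delta/2$, and let $p$ be as in (iii). Since $V\ge0$, \eqref{descenso} shows that an interval $[s,t]$ on which $|U|\ge1/\delta$ has length at most
\[
\max\{1/\delta,\;2K/\delta,\;2\,V(U(s))\}\,.
\]
Hence $|U|$ falls below $1/\delta$ in finite time. Every later excursion above this level starts with $|U|=1/\delta$, so that its length is bounded in terms of $M$ and $K$. As $U$ is Lipschitz, so is $\limsup|U(t)|$. Lemma~\ref{lema harnack} now gives (iii).

\smallskip\noindent
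{\bf Step 3: realization of chains.} Let $C_0$ be the constant of Lemma~\ref{lema harnack} for the bound $R$. Call a positive, continuous and piecewise $\mathcal C^1$ function {\em admissible\/} if
\[
y_a\le R\,,\qquad|y_a'|\le C_0\,y_a\,,\qquad y_a\le C_0\,y_b\quad\text{for }a,b\in I_i\,,\ i=1,\ldots,n\,.
\]
An admissible function on $[-\tau,\infty)$ solves~\eqref{sistema} for the perturbation $p$ obtained by solving the equation for $p_a$. This perturbation satisfies $|p|\le M_0$, where $M_0\ge R$ depends only on the system.

For $v\in\R^n_+$ let $e^{-v}\in\R^m$ have the components $e^{-v_i}$, $a\in I_i$. For $v,v'\in\R^n_+$ let $c(v,v')$ be the infimum of $|v-u(0)|+\cost(u)$ over the chains on $[0,1]$ with $u(1)=v'$. We prove the following assertion, in which $C$ depends only on the system.
\begin{itemize}
\item[($*$)] For each $\ep\in(0,1)$ and each sufficiently large $N$, if $c(v,v')<\ep$ and $t_0\ge0$, there is an admissible function going from $e^{-Nv}$ to $e^{-Nv'}$ on an interval $[t_0,t_1]$, with $N\le t_1-t_0\le5N$, such that $\int_{t_0}^{t_1}|p|\le C\ep N$ whatever its admissible past is.
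\end{itemize}

First we reduce to finitely many chains. A chain showing that $c(v,v')<\ep$ stays within distance $\Lambda+1$ of $v$. Put $h_i=\max(v_i-\Lambda-3,0)$. If $h_i>0$, species $i$ is not a resident on any leg, so that the chain can be translated by $-h$. Thus $(v-h,v'-h)$ belongs to the bounded set of pairs with $c<\ep$ whose first element has norm at most $\Lambda+3$. Choose a finite $\ep$-dense subset of this set, and for each of its elements a chain showing that $c<\ep$. If such an element is $\ep$-close to $(v-h,v'-h)$, its chain has no resident $i$ with $h_i>0$, and it can be translated by $h$. Consequently, there is always a chain $u$ with $u(1)=v'$ and $|v-u(0)|+\cost(u)<3\,\ep$ whose sequence of measures and durations belongs to a finite list depending only on $\ep$.

For each measure $\mu$ in this list, take a typical point and call $\hat y$ its solution. Put $z^i=\hat y^i$ for $i\in S(\mu)$. For $i\notin S(\mu)$, let $z^i$ solve~\eqref{lineal} along $\hat y$, with $p=0$ and initial value $\bar1$. Move the origin of time to $t_*$, and call $\w_\mu$ the resulting point of the hull. Then $z$ satisfies the inequalities of Lemma~\ref{lema harnack}, and $\log z_a(s)=\lambda_i(\mu)\,s+o(s)$ for $a\in I_i$.

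To a leg with measure $\mu$, initial point $w$ and duration $d\le1$ we associate the piece
\[
y^i(s)=z^i(s)\ \ (i\in S(\mu))\,,\qquad y^i(s)=e^{-Nw_i-\rho_N}z^i(s)\ \ (i\notin S(\mu))\,,\qquad0\le s\le Nd\,.
\]
Since the leg stays in $\R^n_+$, we can choose $\rho_N=o(N)$ so that all the nonresident components are at most $e^{-\sqrt N}$. The piece is admissible and $|y-\hat y|\le e^{-\sqrt N}$. Besides,
\begin{equation}\label{pieza}
\log y_a(s)=-\big(Nw_i-\lambda_i(\mu)\,s\big)+o(N)\,,\quad a\in I_i\,,
\end{equation}
uniformly in $s$, in $w$ and over the list.

By almost periodicity, the times $t$ for which the coefficients of $\w_0{\cdot}t$ and $\w_\mu$ differ by less than $\ep$, for all times and for $|\y|\le R$, meet every interval of some length $l=l(\ep)$. If the piece is started at such a time, then $|p|\le C(\ep+e^{-\sqrt N})$ along it, except in its first $\tau$ units of time.

Now place the pieces one after another, starting each of them at such a time. Join them to each other, and to $e^{-Nv}$ and $e^{-Nv'}$, by affine interpolation of $\log y$. If the two values of $\log y$ to be joined are at distance $D$, use a time between $D+1$ and $D+1+l$. The resulting function is admissible, since the constraints are convex in $\log y$. By~\eqref{pieza} the junctions take a total time of at most $3\,\ep N+o(N)$. On them, and on the first $\tau$ units of each piece, we use the bound $|p|\le M_0$. This proves ($*$).

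\smallskip\noindent
{\bf Step 4: extinction.} Let $\kappa=0$. By Proposition~\ref{prop dual} and dilation, there is a limit path $u$ on $[0,\infty)$ with $|u|\ge1$. If $|u(t)|\to\infty$, put $v=u$ and $b=0$. Otherwise there are a constant $b$ and times $\sigma_k$ with $\sigma_{k+1}\ge\sigma_k+1$ and $|u(\sigma_k)|\le b$. In this case let $v$ be the concatenation of the restrictions of $u$ to $[\sigma_k,\sigma_{k+1})$, the $k$th one dilated by the factor $k$. Its $k$th part has duration and norm at least $k$, and its jumps are at most $b$. In both cases $|v(s)|\to\infty$ and, for each $N$,
\[
c\big(v(s)/N,\,v(s+N)/N\big)\le b/N\quad\text{for all large }s\,.
\]

For each $\ep$ fix a number $N(\ep)>b/\ep$ for which ($*$) holds. Given a sequence $\ep_j$, put $N_j=N(\ep_j)$ and $s_{j+1}=s_j+N_j$. Use ($*$) to go from $e^{-v(s_j)}$ to $e^{-v(s_{j+1})}$ for $j=0,1,\ldots$, starting at time $0$ with a constant initial map. This is possible if $s_0$ is large and $\ep_j$ is constant or decreases slowly enough. We get a positive solution of~\eqref{sistema}, and both it and $p$ are bounded by $M_0$. On the $j$th block, whose length lies between $N_j$ and $5N_j$,
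\[
\int|p|\le C\ep_jN_j\qquad\text{and}\qquad\min_a\log y_a\le-|v(s_j)|+5\,C_0N_j\,.
\]
If $\ep_j=\ep$ for all $j$, then $\|p\|_W\le C\ep$ and $\min_ay_a(t)\to0$. As $\ep$ is arbitrary, (i) fails. If $\ep_j\to0$ so slowly that $N_j/s_j\to0$ and $N_j/|v(s_j)|\to0$, we get~\eqref{extincion}.
\end{proof}

\begin{nota}\label{nota sup}
A uniformly small change of the per capita rates, even one depending on the state, acts along each solution as a uniformly small $p$. Hence $\kappa>0$ implies robust permanence in the sense of~\cite{sc00,gaho}, by (iii) with $K=0$. The converse is false. Put $g(s)=\min(1,7-3s)$ and consider
\begin{align*}
x_1'&=x_1(1-x_1)(2-x_1)(3-x_1)\,,\\
x_2'&=x_2\big(g(x_1)-x_2+3\min(x_3,1)\big)\,,\\
x_3'&=x_3\big(g(4-x_1)-x_3+3\min(x_2,1)\big)\,.
\end{align*}
Under a uniformly small perturbation $x_1$ ends up near $1$, $2$ or $3$, and then $x_2$ and $x_3$ end up above $1/2$. But the rates at $(1,0,0)$ and $(3,0,0)$ are $(0,1,-2)$ and $(0,-2,1)$. Alternating them gives the limit path through $(0,1,0)$, $(0,0,2)$, $(0,4,0),\ldots$, so that $\kappa=0$. Here persistence depends on the absence of transitions between the stable states of the first species, which the invasion rates do not record.
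\end{nota}

\section{Applying the criterion: the signs or the sizes of the rates?}\label{sec-apl}
We begin with a situation in which only the signs matter. Let $\mathcal S$ be the family of the sets $S$ appearing in $\D$. We say that $\D$ has {\em definite signs\/} if there are $\gamma>0$ and signs $s_i(S)=\pm1$ such that $s_i(S)\,\lambda_i\ge\gamma$ for all $(S,\lambda)\in\D$ and $i\notin S$. Following~\cite{hs22}, the {\em invasion graph\/} has vertex set $\mathcal S$, and an edge $S\to S'$ if $S\ne S'$ and
\[
s_j(S)=1\ \text{ for }j\in S'\setminus S\,,\qquad s_i(S')=-1\ \text{ for }i\in S\setminus S'\,.
\]
The sign assumption in~\cite{hs22} does not include the uniform bound $\gamma$, which is automatic if $\D$ is finite. The next result concerns the data alone, and so it applies to any model for which $\kappa>0$ implies persistence.

\begin{teor}\label{teor grafo}
Assume that $\D$ has definite signs and that its invasion graph has no cycles. Then $\kappa>0$ if and only if for each $S\in\mathcal S$ there is an $i\notin S$ with $s_i(S)=1$.
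\end{teor}
\begin{proof}
If $\lambda\le0$ for some $(S,\lambda)\in\D$, the chain $u(t)=-t\lambda$ gives $\kappa=0$. For the converse, we must exclude paths with infinitely many transitions.

For a nonempty $Z\subseteq\{1,\ldots,n\}$, consider in $\R^Z$ the data $\D_Z=\{(S,\lambda_Z)\mid(S,\lambda)\in\D,\ S\subsetneq Z\}$. Given a limit path $u$ for $\D_Z$, let $Y(t)=\{i\in Z\mid u_i(t)=0\}$. Note that $Y(s)\subseteq Y(t)$ for $s$ near $t$. A {\em stage\/} of type $S\in\mathcal S$ is an open interval on which $Y(t)=S$ and $-s_i(S)\,u_i'\ge\gamma$ almost everywhere for $i\in Z\setminus S$. We prove two assertions by induction on the size of $Z$ (they are void if $\D_Z$ is empty).
\begin{itemize}
\item[(A$_Z$)] An open interval $J$ on which a limit path for $\D_Z$ does not vanish is divided by finitely many points into stages, whose types follow a path of the graph.
\item[(B$_Z$)] Every chain for $\D_Z$ on $[0,T]$ satisfies $T\le C\,(\sup|u|+\cost(u))$.
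\end{itemize}

Both proofs use the following observation. Suppose that $Y\subseteq Z$, $u_Y(a)=u_Y(b)=0$, and $(a,b)$ is divided into stages of types $S_1\to\cdots\to S_k$, all contained in $Y$. Then
\begin{equation}\label{lazo}
k=1\quad\text{and}\quad S_1=Y\,.
\end{equation}
Indeed, $s_i(S_1)=-1$ on $Y\setminus S_1$ and $s_j(S_k)=1$ on $Y\setminus S_k$. If $k>1$, the edge $S_k\to S_1$ closes a cycle. If $k=1$, these signs force $S_1=Y$.

\smallskip\noindent
{\bf Proof of (A$_Z$).} Assume (B$_Y$) for all nonempty $Y\subsetneq Z$. Suppose first that $Y(t)=Y$ on a compact subinterval of $J$. On it, the approximating chains eventually have only legs with $S\subseteq Y$. Delete the legs with $S=Y$ and project the remaining ones, if any, onto $\R^Y$. This gives chains for $\D_Y$ whose costs and norms tend to $0$, and by (B$_Y$) so do their durations. It follows that every open interval on which $Y(t)$ is constant is a stage.

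Call $t\in J$ {\em singular\/} if $Y(\cdot)$ is not constant near $t$. The singular points form a closed subset of $J$. An isolated one separates two stages, of types $S$ and $S'$ contained in $Y(t)$. Then $s_j(S)=1$ on $Y(t)\setminus S$ and $s_i(S')=-1$ on $Y(t)\setminus S'$. The equality $S=S'$ would imply $S=Y(t)$, and $t$ would not be singular. So $S\to S'$ is an edge. As there are no cycles, an open interval whose singular points are all isolated contains fewer than $2^n$ of them.

It remains to see that the set $P$ of nonisolated singular points is empty. By the last paragraph, $P$ has no isolated points. If $P\ne\emptyset$, choose $t\in P$ with $Y=Y(t)$ of least size, and an open interval $J'\subseteq J$ around $t$ on which $Y(s)\subseteq Y$. Then $Y(s)=Y$ on $P\cap J'$. Take $t_1<t_2<t_3$ in $P\cap J'$. By~\eqref{lazo}, each component of $(t_1,t_3)\setminus P$ is a stage of type $Y$. Thus $Y(\cdot)$ is constant on $[t_1,t_3]$, which is impossible because $t_2$ is singular.

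\smallskip\noindent
{\bf Proof of (B$_Z$).} There is no bounded limit path on $\R$ with $u(0)\ne0$. Otherwise, by (A$_Z$), the component of $\{u\ne0\}$ containing $0$ would consist of finitely many stages. Each of them is bounded, because some coordinate is monotone on it with speed at least $\gamma$. So $u$ would vanish at both ends of the component, contradicting~\eqref{lazo} for $Y=Z$. By compactness and dilation, there is a $k$ such that every chain on $[t-kr,t+kr]$ with $|u(t)|=r>0$ and $|u|\le2r$ has cost greater than $r/k$.

Now let $u$ be a chain on $[0,T]$. It has finitely many zeros. For $r=|u(t)|>0$ put $J_t=[t-kr,t+kr]$, and call $t$ a {\em peak\/} if $|u|\le2r$ on $J_t\cap[0,T]$. If $t$ is not a peak, move to a point of $J_t$ where $|u|$ is more than twice as large. After finitely many moves we reach a peak $t^*$, and summing a geometric series shows that $t\in J_{t^*}$. Hence the intervals of the peaks cover $[0,T]$ up to a finite set. Those not contained in $[0,T]$ cover a part of it of length at most $4k\sup|u|$. By Vitali's covering lemma, a disjoint subfamily of the others has total length at least $(T-4k\sup|u|)/5$. On each of these intervals the cost exceeds the length divided by $2k^2$. This proves (B$_Z$).

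\smallskip
Finally, if $\kappa=0$, Proposition~\ref{prop dual} gives a limit path on $[0,\infty)$ without zeros. By (A$_Z$) for $Z=\{1,\ldots,n\}$, it ends with an unbounded stage, of some type $S$. Since $u\ge0$, no $i\notin S$ has $s_i(S)=1$.
\end{proof}

Together with Theorem~\ref{teor main}, this gives the invasion graph criterion for almost periodic systems with patches and delays, and in particular for competing Nicholson populations. We now show that the exponent also controls the stochastic system
\begin{equation}\label{sde}
dx_i=x_i\Big(f_i(t,x)\,dt+\sum_j\sigma_{ij}\,dw_j\Big)\,,\quad i=1,\ldots,n\,,
\end{equation}
where $w$ is a standard Brownian motion and $\sigma$ is a constant matrix. Assume that $f$ satisfies (a1), that it grows at most polynomially in $x$, and that for some $c\gg0$ and $Q(x)=1+\sum_ic_ix_i$,
\[
Q(x)^{-1}\sum_ic_i\,x_if_i(t,x)\to-\infty\quad\text{as }|x|\to\infty\,,
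\]
all uniformly in $t$. By It\^o's formula, for each $q\ge1$,
\begin{equation}\label{momentos}
\E\,Q(x(t))^q\le e^{-t}Q(x(0))^q+C_q\,.
\end{equation}
So $\xi(t)=(\w{\cdot}t,x(t))$ is a Feller process on $\W\times\R^n_+$, and its invariant measures form a compact set with uniformly bounded moments of each order. Put $g_i=f_i-\frac12\sum_j\sigma_{ij}^2$, seen as a function on $\W\times\R^n_+$, and $\lambda_i(\mu)=\int g_i\,d\mu$ for each ergodic $\mu$. For a resident, $t^{-1}\log x_i(t)\to\lambda_i(\mu)$ along the stationary process, and hence $\lambda_i(\mu)=0$. Thus the ergodic measures carried by $\partial=\{\min_ix_i=0\}$ again form a set of invasion data.

\begin{teor}\label{teor ruido}
If the data of~\eqref{sde} have $\kappa>0$, the system is stochastically persistent: for each $\ep>0$ there is an $\eta>0$ such that, for every $\w\in\W$ and $x(0)\gg0$,
\[
\limsup_{T\to\infty}\frac1T\,\operatorname{meas}\{t\in[0,T]\mid\min_ix_i(t)\le\eta\}\le\ep\quad\text{almost surely}\,.
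\]
In particular, this holds if the data have definite signs, the invasion graph has no cycles and each of its vertices can be invaded.
\end{teor}
\begin{proof}
Let $\mathcal F_t$ be the Brownian filtration. If a measurable process $H_t$ has bounded second moments and $H_t$ is $\mathcal F_{t+L}$-measurable, then
\begin{equation}\label{lgn}
\frac1T\int_0^T\big(H_t-\E[H_t\mid\mathcal F_t]\big)\,dt\to0\quad\text{almost surely}\,.
\end{equation}
Indeed, the integrand is uncorrelated at lags greater than $L$, so that the integral has variance $O(T)$. One applies the Borel--Cantelli lemma at the times $T=k^2$ and to the integrals of the absolute value between them. Take $H_t=Q(x(t+1))^q$ and use~\eqref{momentos}. Then take bounded continuous functions of $\xi(t+L)$. We find that, almost surely, the occupation measures of $\xi$ on $[0,T]$ have bounded moments of each order and that their limit points are invariant.

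Take $V$ from Proposition~\ref{prop dual} and put $U_i(x)=\log(Q(x)/c_ix_i)\in[0,\infty]$. For $x(0)\gg0$, the increment of $U_i(x(t))$ on $[0,L]$ is
\[
\Delta_i=\log\frac{Q(x(L))}{Q(x(0))}-\int_0^Lg_i(\xi(t))\,dt-\sum_j\sigma_{ij}\,w_j(L)\,,
\]
and this expression makes sense on the boundary too. For integers $L\ge1$ define
\[
G_L(\xi)=\inf_\mu\Big\{-\mu(\partial)+\frac{C_V}{L}\Big(|U_{S(\mu)}(x)|+\E_\xi\,|\Delta+L\lambda(\mu)|\Big)\Big\}\,,
\]
with $\mu$ running over the ergodic measures. By~\eqref{momentos}, the expectations are continuous in $\xi$. So $G_L$ is upper semicontinuous, and $-1\le G_L\le C\,Q^q$ with $C$ and $q$ independent of $L$. For $\mu$-almost every $\xi$, the ergodic theorem and~\eqref{momentos} give $\E_\xi|\Delta/L+\lambda(\mu)|\to0$. By ergodic decomposition and Fatou's lemma,
\begin{equation}\label{fatou}
\limsup_{L\to\infty}\int G_L\,d\nu\le-\nu(\partial)\quad\text{for every invariant }\nu\,.
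\end{equation}

Apply~\eqref{lgn} to $H_t=V(U(x(t+L)))-V(U(x(t)))$. By~\eqref{V error}, $\E[H_t\mid\mathcal F_t]\le L\,G_L(\xi(t))$. Since $V\ge0$, the integrals $\int_0^TH_t\,dt$ are bounded below along each sample path. Hence, almost surely, every limit point of the occupation measures belongs to the set $\mathcal N$ of the invariant measures with $\int G_L\,d\nu\ge0$ for all $L$. This set is compact and independent of the initial point, and by~\eqref{fatou} its elements satisfy $\nu(\partial)=0$. The upper semicontinuous functions $\nu\mapsto\nu\{\min_ix_i\le\eta\}$ therefore decrease to $0$ on $\mathcal N$ as $\eta\to0$, uniformly by Dini's theorem. This proves the first assertion. The second one follows from Theorem~\ref{teor grafo}.
\end{proof}

If $f$ is autonomous and $\sigma\sigma^T$ is invertible, each open face carries at most one invariant probability measure. In that case the signs are definite as soon as the rates of the nonresidents are nonzero.

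When the graph has cycles, the sizes of the rates matter. For the Lotka--Volterra systems
\begin{equation}\label{lv}
x_i'=x_i\big(r_i(t)-(Ax)_i\big)\,,\quad i=1,\ldots,n\,,
\end{equation}
with a constant matrix $A$, the criterion becomes the stability of a linear Skorokhod problem, in the sense of~\cite{duwi}.

\begin{prop}\label{prop lv}
Assume that~\eqref{lv} satisfies {\rm(a3)} for the constant rates $r=\bar r$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] System~\eqref{lv} is robustly persistent for $r=\bar r$.
\item[(ii)] It is robustly persistent for every almost periodic $r$ with mean value $\bar r$ for which {\rm(a3)} holds.
\item[(iii)] If $u,x\colon\R_+\to\R^n_+$ are respectively locally absolutely continuous and measurable, and $u'=Ax-\bar r$ and $u\cdot x=0$ almost everywhere, then $u$ vanishes at some time.
\end{itemize}
\end{prop}
\begin{proof}
For an ergodic measure, $\lambda(\mu)=\bar r-A\bar x$ with $\bar x=\int x\,d\mu$. Since the residents have rate zero, $\bar x$ is an equilibrium with support $S(\mu)$ of the autonomous system. Thus the data for $r=\bar r$ are given by the boundary equilibria, and they contain the data for any $r$ as in (ii). By Theorem~\ref{teor main}, (i) and (ii) are equivalent to $\kappa>0$ for $r=\bar r$.

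Between its jumps, a chain solves the problem in (iii) with $|x|\le R$. Taking weak limits of $x$, so does a limit path. Hence (iii) implies $\kappa>0$ by Proposition~\ref{prop dual}. Conversely, take a solution without zeros. At almost every time, $u_i'=0$ whenever $u_i=0$. So $x(t)$ is a boundary equilibrium, with some support $S$, and $u(t)\in F_S$. If $\kappa>0$, \eqref{V error} gives $\frac{d}{dt}V(u(t))\le-1$ almost everywhere, which is impossible.
\end{proof}

\begin{eje}\label{ejemplo}
We add a fourth species to a cyclic system of May--Leonard type~\cite{male}:
\begin{equation}\label{cuatro}
\begin{aligned}
x_1'&=x_1(1-x_1-3x_3)\,,&\qquad x_2'&=x_2(1-3x_1-x_2+2x_4)\,,\\
x_3'&=x_3(1-3x_2-x_3)\,,&x_4'&=x_4(1-2x_3-x_4)\,.
\end{aligned}
\end{equation}
It satisfies (a3) with $R=4$. Solving the linear equations on each face gives eight boundary equilibria, with the following rates.
\[
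\begin{array}{c|c|c|c}
S&\lambda&9\lambda_1+19\lambda_2+\lambda_3&2\lambda_4-\lambda_1\\ \hline
\emptyset&(1,1,1,1)&29&1\\
\{1\}&(0,-2,1,1)&-37&2\\
\{2\}&(1,0,-2,1)&7&1\\
\{3\}&(-2,1,0,-1)&1&0\\
\{1,2,3\}&(0,0,0,1/2)&0&1\\
\{4\}&(1,3,1,0)&67&\\
\{1,4\}&(0,0,1,0)&1&\\
\{2,4\}&(1,0,-8,0)&1&
\end{array}
\]
The function $\max(2u_4-u_1,0)$ vanishes on the legs with $4\in S$, and by the last column it does not increase on the others. For $S=\{1\}$ and $S=\{1,2,3\}$ it equals $2u_4$, and it decreases at rates $2$ and $1$ respectively. Therefore
\[
V(u)=9\,u_1+19\,u_2+u_3+19\max(2u_4-u_1,0)
\]
decreases at rate at least $1$ on every leg, and $\kappa>0$. System~\eqref{cuatro} is robustly permanent, and it remains uniformly persistent if its intrinsic rates are replaced by any almost periodic functions with mean value $1$.

On the other hand, the one-species equilibria $e_1,e_2,e_3$ form a heteroclinic cycle $e_1\to e_3\to e_2\to e_1$. They therefore lie in the same piece of any Morse decomposition of the boundary. The invariant measure $(5\,\delta_{e_1}+3\,\delta_{e_2}+9\,\delta_{e_3})/17$ has the average per capita rates $(-15,-1,-1,-1)/17$, all of them negative. So the sufficient condition of~\cite{sc00,gaho} fails, whichever decomposition is chosen.
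\end{eje}

We close with two comments on the hypotheses. In Steps 1 and 2 of the proof of Theorem~\ref{teor main}, almost periodicity enters only through the compactness of the hull and Lemma~\ref{lema harnack}. Thus $\kappa>0$ implies (iii) for dissipative Kolmogorov systems with any bounded and uniformly continuous time dependence. It is the converse which needs the environment to repeat itself. Also, Theorem~\ref{teor ruido} gives a sufficient condition only: for a fixed noise we do not claim that stochastic persistence forces $\kappa>0$.

\begin{thebibliography}{99}
\bibitem{be} {\sc M. Bena\"{\i}m}, Stochastic persistence, arXiv:1806.08450.
\bibitem{bklm} {\sc M.C. Bortolan, P. Kalita, J.A. Langa, R.O. Moura}, Preventing cycles in Lotka--Volterra systems, arXiv:2611.26473.
\bibitem{br} {\sc W. Brannath}, Heteroclinic networks on the tetrahedron, {\em Nonlinearity} {\bf 7} (1994), 1367--1384.
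\bibitem{duwi} {\sc P. Dupuis, R.J. Williams}, Lyapunov functions for semimartingale reflecting Brownian motions, {\em Ann. Probab.} {\bf 22} (1994), 680--702.
\bibitem{fmm} {\sc G. Fayolle, V.A. Malyshev, M.V. Menshikov}, {\em Topics in the Constructive Theory of Countable Markov Chains}, Cambridge Univ. Press, Cambridge, 1995.
\bibitem{fost} {\sc J. F\"oldes, D. Stacy}, Stochastic persistence in infinite dimensions, arXiv:2601.19145.
\bibitem{gaho} {\sc B.M. Garay, J. Hofbauer}, Robust permanence for ecological differential equations, minimax, and discretizations, {\em SIAM J. Math. Anal.} {\bf 34} (2003), 1007--1039.
\bibitem{gaunho} {\sc A. Gaunersdorfer, J. Hofbauer}, Fictitious play, Shapley polygons, and the replicator equation, {\em Games Econom. Behav.} {\bf 11} (1995), 279--303.
\bibitem{heng} {\sc A. Hening, D.H. Nguyen}, Coexistence and extinction for stochastic Kolmogorov systems, {\em Ann. Appl. Probab.} {\bf 28} (2018), 1893--1942.
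\bibitem{hns} {\sc A. Hening, D.H. Nguyen, S.J. Schreiber}, A classification of the dynamics of three-dimensional stochastic ecological systems, {\em Ann. Appl. Probab.} {\bf 32} (2022), 893--931.
\bibitem{ho81} {\sc J. Hofbauer}, A general cooperation theorem for hypercycles, {\em Monatsh. Math.} {\bf 91} (1981), 233--240.
\bibitem{ho94} {\sc J. Hofbauer}, Heteroclinic cycles in ecological differential equations, {\em Tatra Mt. Math. Publ.} {\bf 4} (1994), 105--116.
\bibitem{hs10} {\sc J. Hofbauer, S.J. Schreiber}, Robust permanence for interacting structured populations, {\em J. Differential Equations} {\bf 248} (2010), 1955--1971.
\bibitem{hs22} {\sc J. Hofbauer, S.J. Schreiber}, Permanence via invasion graphs: incorporating community assembly into modern coexistence theory, {\em J. Math. Biol.} {\bf 85} (2022), article 54.
\bibitem{hsv} {\sc J. Hofbauer, S. Sorin, Y. Viossat}, Time average replicator and best-reply dynamics, {\em Math. Oper. Res.} {\bf 34} (2009), 263--269.
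\bibitem{male} {\sc R.M. May, W.J. Leonard}, Nonlinear aspects of competition between three species, {\em SIAM J. Appl. Math.} {\bf 29} (1975), 243--253.
\bibitem{msz} {\sc J. Mierczy\'nski, W. Shen, X.-Q. Zhao}, Uniform persistence for nonautonomous and random parabolic Kolmogorov systems, {\em J. Differential Equations} {\bf 204} (2004), 471--510.
\bibitem{noos} {\sc S. Novo, R. Obaya, A.M. Sanz}, Uniform persistence and upper Lyapunov exponents for monotone skew-product semiflows, {\em Nonlinearity} {\bf 26} (2013), 2409--2440.
\bibitem{os16} {\sc R. Obaya, A.M. Sanz}, Uniform and strict persistence in monotone skew-product semiflows with applications to non-autonomous Nicholson systems, {\em J. Differential Equations} {\bf 261} (2016), 4135--4163.
\bibitem{os18} {\sc R. Obaya, A.M. Sanz}, Is uniform persistence a robust property in almost periodic models? A well-behaved family: almost periodic Nicholson systems, arXiv:1709.07692.
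\bibitem{scwi} {\sc M. Sch\"onlein, F. Wirth}, On converse Lyapunov theorems for fluid network models, arXiv:1111.1990.
\bibitem{sc00} {\sc S.J. Schreiber}, Criteria for $C^r$ robust permanence, {\em J. Differential Equations} {\bf 162} (2000), 400--426.
\bibitem{sc06} {\sc S.J. Schreiber}, Persistence despite perturbations for interacting populations, {\em J. Theoret. Biol.} {\bf 242} (2006), 844--852.
\bibitem{sba} {\sc S.J. Schreiber, M. Bena\"{\i}m, K.A.S. Atchad\'e}, Persistence in fluctuating environments, {\em J. Math. Biol.} {\bf 62} (2011), 655--683.
\end{thebibliography}
\end{document}
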